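\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Comp}{\mathbb C}
\newcommand{\Real}{\mathbb R}
\newcommand{\QG}{\mathbb G}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Beurling-Fourier algebras of coamenable quantum groups]{Beurling-Fourier algebras of coamenable compact quantum groups: Cartan decomposition and complexification}
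\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible finite dimensional representations of the Beurling-Fourier algebras of an arbitrary coamenable compact quantum group $\QG$ in terms of $*$-representations and their cocycles. The main result is a Cartan decomposition: every irreducible finite dimensional representation of $\Pol(\QG)$ has an inner product for which its polar decomposition produces an entire family of representations, unitary along the imaginary axis. It follows from a quantum version of Furstenberg's theorem on Lyapunov exponents. We also prove that tensor products of semisimple representations are semisimple. For matrix quantum groups this yields a discrete quantum group complexifying $\QG$, whose points are exactly those detected by the Beurling-Fourier algebras.
\end{abstract}
\maketitle

\section{Introduction}

The characters of the algebra $\Pol(G)$ of coefficient functions on a compact Lie group $G$ form the complexification $G_\Comp$. A weight $w$ on the dual of $G$ completes $\Pol(G)$ to the Beurling-Fourier algebra $A(G,w)$, whose spectrum was described by Ludwig, Spronk and Turowska \cite{LST}. The description rests on the Cartan decomposition
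$$G_\Comp=G\cdot\exp(i\mathfrak g).$$
Each point $g=k|g|$ lies on a complex line $z\mapsto k|g|^z$ which meets $G$ along the imaginary axis, and the weight decides how far one may travel along this line.

There is a dual example of quite different origin. If $\Gamma$ is a discrete group, then $\Pol(\widehat\Gamma)=\Comp[\Gamma]$, and one has to consider representations of all dimensions. These need not have any relation to unitary representations. When $\Gamma$ is amenable, however, the work of Furstenberg \cite{Fur} and Moore \cite{Moo} shows that an irreducible finite dimensional representation is induced from a finite index subgroup, on which it is a unitary representation multiplied by a positive character. Raising the character to a complex power gives a complex line again.

Franz and Lee \cite{FL} introduced Beurling-Fourier algebras $A(\QG,w)$ of compact quantum groups, with the idea that they should detect a complexification of $\QG$. They confirmed this for characters, by means of a Cartan decomposition \cite[Theorem 4.5]{FL}. In higher dimensions they treated the representations of $\Pol(SU_q(2))$ coming from the quantum Lorentz group. H.~Lee and Voigt extended the latter result to all $q$-deformations and raised the problem of treating more general quantum groups \cite{LV1}. They later showed that the representations coming from the Drinfeld double are typically reducible \cite{LV2}. These results in higher dimensions use the explicit structure of $q$-deformations.

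In this paper we develop the finite dimensional theory for all \emph{coamenable} compact quantum groups. This class contains compact groups, duals of amenable groups, $q$-deformations and their twists, and every compact quantum group whose dual has subexponential growth. Let $\varphi$ be an irreducible representation of the algebra $\Pol(\QG)$ on a finite dimensional space $V$. Given an inner product on $V$, we form the polar decompositions
$$v^s=(\id\otimes\varphi)(s)=U^s|v^s|,\qquad s\in\Irr(\QG).$$
Our main result (Theorem \ref{thm-cartan}) says that the inner product can be chosen so that
$$(\id\otimes\varphi_z)(s)=U^s|v^s|^z$$
defines a representation $\varphi_z$ of $\Pol(\QG)$ for every $z\in\Comp$. Thus $\varphi=\varphi_1$ is the analytic continuation of the $*$-representations $\varphi_{it}$, $t\in\Real$. Both examples above are special cases, and the second one shows that coamenability cannot be omitted.

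The rest of the classical picture can then be recovered. We prove that $\Pol(\QG)$ has the Chevalley property, i.e.\ tensor products of semisimple finite dimensional representations are semisimple. For a matrix quantum group these representations even form a rigid $C^*$-tensor category, although most of them are not similar to $*$-representations. This produces a discrete quantum group $\QG^d_\Comp$ (Theorem \ref{thm-complexification}), which for $\QG=G$ is $G_\Comp$ with the discrete topology. For the exponential weights $w_\beta$ we get
$$\operatorname{sp}c_0(\QG^d_\Comp)\cong\bigcup_{\beta\ge1}\Irr_{\rm fin}A(\QG,w_\beta),$$
where $\Irr_{\rm fin}$ denotes the similarity classes of bounded irreducible finite dimensional representations. For every weight $w$ we give an exact criterion for $\varphi$ to be bounded on $A(\QG,w)$, and we show that it is then similar to a completely contractive representation (Theorem \ref{thm-BF}). Infinite dimensional representations are not considered here.

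The classical proof for amenable groups uses an invariant measure on the projective space of $V$. A quantum group does not act on this space, since the entries of $v^s$ do not commute. We work instead with the function $s\mapsto\log\|v^s\|$ on $\Irr(\QG)$. For a suitable inner product it is subharmonic, coamenability forces it to be almost harmonic on large sets, and the case of equality gives the commutation relations we need. The choice of inner product imitates the harmonic metrics of Donaldson \cite{Don} and Corlette \cite{Cor}. The principle that a harmonic map with no drift has flat image appears, for groups acting on CAT(0) spaces, in the work of Izeki \cite{Ize}.

The plan of the paper is the following. Section \ref{sec-prelim} fixes notation and records how coamenability will be used. In Section \ref{sec-Kac} we show that irreducible finite dimensional representations factor through the maximal Kac subgroup. Section \ref{sec-Cartan} contains the Cartan decomposition, and Section \ref{sec-tensor} treats tensor products and the complexification. In Section \ref{sec-BF} we turn to Beurling-Fourier algebras and to examples.

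\section{Preliminaries}\label{sec-prelim}

\subsection{Compact quantum groups}
We refer to \cite{NT} for the facts in this subsection. Let $\QG$ be a compact quantum group, $\Pol(\QG)$ its Hopf $*$-algebra and $S$ the antipode. The letters $u,x,y$ denote finite dimensional unitary representations of $\QG$, so that $x\in B(H_x)\otimes\Pol(\QG)$. The letters $r,s$ denote irreducible ones. We write $x\otimes y$ for the representation $x_{13}y_{23}$, $\bar x$ for the conjugate of $x$, and $n_x=\dim H_x$. The multiplicity of $r$ in $x\otimes s$ is $N^r_{x,s}$. The normalized trace on a matrix algebra is $\tr$, and $\|a\|_2=\tr(a^*a)^{1/2}$.

There are canonical positive invertible operators $Q_x\in B(H_x)$, compatible with intertwiners, such that $Q_{x\otimes y}=Q_x\otimes Q_y$ and
$$(\id\otimes S^2)(x)=(Q_x\otimes1)\,x\,(Q_x^{-1}\otimes1),\qquad d_x:=\Tr Q_x=\Tr Q_x^{-1}.$$
The operators $Q_{\bar x}$ and $Q_x^{-1}$ have the same eigenvalues with multiplicity. The partial trace $\Tr(Q_x^{-1}\,\cdot\,)\otimes\id$ maps $\End(x\otimes y)$ to $\End(y)$. In particular, the projection $z_r$ onto the $r$-isotypic part of $x\otimes s$ satisfies
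\begin{equation}\label{eq-ptrace}
(\Tr\otimes\id)\big((Q_x^{-1}\otimes1)z_r\big)=N^r_{x,s}\,\frac{d_r}{d_s}\,1 .
\end{equation}

We say that $\QG$ is of \emph{Kac type} if $S^2=\id$. In that case $Q_x=1$, the matrix $\bar x=(x_{ij}^*)$ is unitary, and $\bar h\otimes h'\mapsto\la h',h\ra$ belongs to $\Mor(\bar x\otimes x,1)$. In general, the quotient of $\Pol(\QG)$ by the ideal generated by all $S^2(a)-a$ is $\Pol(\QG_{\rm Kac})$, where $\QG_{\rm Kac}$ is the maximal closed quantum subgroup of Kac type (\cite{Sol,Tom}).

We call $u$ \emph{generating} if every $s\in\Irr(\QG)$ is contained in some $u^{\otimes j}$, $j\ge0$. If there is such a $u$, then $\QG$ is a \emph{matrix} quantum group.

\subsection{Modules and Beurling-Fourier algebras}
To distinguish them from representations of $\QG$, unital homomorphisms $\varphi:\Pol(\QG)\to B(V)$ with $\dim V<\infty$ will be called \emph{modules}. A \emph{Hermitian module} is a module together with an inner product on $V$; no compatibility is required. We put
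$$v^x=(\id\otimes\varphi)(x)\in B(H_x)\otimes B(V).$$
These operators are invertible. They are \emph{natural}, meaning that $(T\otimes1)v^x=v^y(T\otimes1)$ for $T\in\Mor(x,y)$, and they satisfy
\begin{equation}\label{eq-mult}
v^1=1,\qquad v^{x\otimes y}=v^x_{13}v^y_{23}.
\end{equation}
Conversely, every natural family satisfying \eqref{eq-mult} comes from a unique module. Natural families are closed under adjoints and functional calculus. A Hermitian module is a $*$-representation if and only if all $v^x$ are unitary. The tensor product $(\varphi\otimes\varphi')\Delta$ of two modules corresponds to $v^x_{12}v'^x_{13}$.

The \emph{entries} of $X\in B(H)\otimes B(V)$ are the operators $(\omega\otimes\id)(X)$, $\omega\in B(H)^*$. Note that $X_{13}$ and $Y_{23}$ commute if and only if the entries of $X$ commute with those of $Y$. We often write $b$ for $1\otimes b$.

A \emph{weight} is a function $w:\Irr(\QG)\to[1,\infty)$ with $w(r)\le w(s)w(s')$ whenever $r\subseteq s\otimes s'$. The \emph{Beurling-Fourier algebra} $A(\QG,w)$ is the completion of $\Pol(\QG)$ for the norm
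$$\Big\|\sum_s(\omega_s\otimes\id)(s)\Big\|=\sum_sw(s)\|\omega_s\|,\qquad\omega_s\in B(H_s)^*,$$
with its natural operator space structure. By \cite[Proposition 3.5]{FL}, a Hermitian module has cb-norm
\begin{equation}\label{eq-cb}
\|\varphi\|_{cb}=\sup_{s\in\Irr(\QG)}\frac{\|v^s\|}{w(s)}
\end{equation}
on $A(\QG,w)$. Since $\dim V<\infty$, it is bounded if and only if this number is finite.

\subsection{Coamenability and random walks}
Let $u\cong\bar u$ and put $n=n_u$. For functions $f$ on $\Irr(\QG)$ we define the Markov operator
$$Pf(s)=\sum_rp(s,r)f(r),\qquad p(s,r)=N^r_{u,s}\,\frac{n_r}{n\,n_s}.$$
Since $N^r_{u,s}=N^s_{u,r}$, the numbers $\kappa(s,r)=n_s^2\,p(s,r)$ are symmetric, and $p(s,r)\ge n^{-2}$ whenever $p(s,r)\neq0$. The operator associated with $u^{\otimes m}$ is $P^m$. A real function $f$ is \emph{Lipschitz} if $|f(r)-f(s)|$ is bounded over all pairs with $r\subseteq u\otimes s$. We write $f^x\in\End(x)$ for the operator acting by $f(r)$ on the $r$-isotypic part of $x$. For $\QG$ of Kac type, \eqref{eq-ptrace} gives
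\begin{equation}\label{eq-P}
(\tr\otimes\id)(f^{u\otimes x})=(Pf)^x .
\end{equation}

The quantum group $\QG$ is \emph{coamenable} if the counit is bounded on the reduced $C^*$-algebra. This property passes to Hopf $*$-subalgebras of $\Pol(\QG)$ and to closed quantum subgroups (\cite{Tom}). By the Kesten criterion (\cite[Theorem 6.1]{Ban}, \cite[Section 2.7]{NT}) it implies that $1$ is in the spectrum of the self-adjoint operator $P$ on $\ell^2(\Irr(\QG),n_s^2)$. We will use it through the following consequence.

\begin{lem}\label{lem-drift}
If $\QG$ is coamenable and $f$ is Lipschitz, then $\inf_s(P^mf-f)(s)\le0$ for every $m\ge1$.
\end{lem}

\begin{proof}
Replacing $u$ by $u^{\otimes m}$ we may assume that $m=1$. Let $L$ be the Lipschitz bound and let $\varepsilon>0$. Choose a finitely supported real unit vector $\psi$ with
$$\la(1-P)\psi,\psi\ra=\frac12\sum_{s,r}\kappa(s,r)(\psi(s)-\psi(r))^2\le\varepsilon .$$
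By symmetry and the Cauchy-Schwarz inequality,
\begin{align*}
\sum_sn_s^2\psi(s)^2(Pf-f)(s)&=\frac12\sum_{s,r}\kappa(s,r)\big(\psi(s)^2-\psi(r)^2\big)\big(f(r)-f(s)\big)\\
&\le2L\sqrt\varepsilon .
\end{align*}
The left hand side is an average of values of $Pf-f$.
\end{proof}

\section{Simple modules and the maximal Kac subgroup}\label{sec-Kac}

Finite dimensional $*$-representations always factor through $\QG_{\rm Kac}$ (\cite{Sol}), but the proof depends on positivity. For general modules we use the fact that $Q_u\otimes1$ is asymptotically an intertwiner.

\begin{lem}\label{lem-Q}
Let $\QG$ be coamenable and $u\cong\bar u$. There are $s_m\in\Irr(\QG)$ and uniformly bounded $T_m\in\End(u\otimes s_m)$ such that $\|T_m-Q_u\otimes1\|_2\to0$.
\end{lem}

\begin{proof}
The function $g(s)=\log(n_s/d_s)$ is Lipschitz, because $r\subseteq u\otimes s$ implies $n_r/n_s\in[n^{-1},n]$ and $d_r/d_s\in[d_u^{-1},d_u]$. Put
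$$T_s=\exp\big(g^{u\otimes s}-g(s)\big),\qquad Z_s=(Q_u^{-1/2}\otimes1)\,T_s\,(Q_u^{-1/2}\otimes1).$$
These are positive invertible operators, bounded uniformly in $s$. By \eqref{eq-ptrace},
$$\tr Z_s=\frac1n\sum_rN^r_{u,s}\,\frac{d_r}{d_s}\cdot\frac{n_rd_s}{d_rn_s}=1 .$$
Since $u\cong\bar u$ we have $\det Q_u=1$, so that $\tr\log Z_s=\tr\log T_s=(Pg-g)(s)$. Hence
$$0\le\tr(Z_s-1-\log Z_s)=(g-Pg)(s).$$
By Lemma \ref{lem-drift} applied to $-g$, the right hand side tends to $0$ along a sequence $(s_m)$. On a bounded subset of $(0,\infty)$ the function $t-1-\log t$ dominates a positive multiple of $(t-1)^2$. Therefore $\|Z_{s_m}-1\|_2\to0$, and we take $T_m=T_{s_m}$.
\end{proof}

\begin{thm}\label{thm-Kac}
If $\QG$ is coamenable, then every simple module factors through $\Pol(\QG_{\rm Kac})$.
\end{thm}

\begin{proof}
Let $(V,\varphi)$ be simple. For $u\cong\bar u$ put $Q=Q_u$ and
$$X^u=(v^u)^{-1}(Q\otimes1)v^u-Q\otimes1 .$$
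Take $s=s_m$ and $T=T_m$ from Lemma \ref{lem-Q}. On $H_u\otimes H_s\otimes V$ the operator $T_{12}$ commutes with $v^u_{13}v^s_{23}$, and $Q_1$ commutes with $v^s_{23}$. Thus
$$Y_m:=(v^u_{13})^{-1}T_{12}v^u_{13}-Q_1=v^s_{23}(T_{12}-Q_1)(v^s_{23})^{-1}.$$
The first expression shows that $(Y_m)$ is bounded and that $\|Y_m-X^u_{13}\|_2\to0$. Let $a_1,\dots,a_l\in B(H_u)$, $l\ge1$. These commute with $v^s_{23}$, so the second expression gives
$$\tr(a_1Y_m\cdots a_lY_m)=\tr\big(a_1(T_{12}-Q_1)\cdots a_l(T_{12}-Q_1)\big)\longrightarrow0 .$$
Hence $\tr(a_1X^u\cdots a_lX^u)=0$. Taking matrix units for the $a_i$, we see that every product of entries of $X^u$ has trace zero. The algebra generated by these entries therefore consists of nilpotent operators. By Engel's theorem their common kernel $W_u\subseteq V$ is non-zero.

We have $W_{u\oplus u'}=W_u\cap W_{u'}$ and $\dim V<\infty$, so $W=\bigcap_uW_u$ is non-zero. A vector $\xi$ lies in $W_u$ if and only if $Q_uv^uQ_u^{-1}$ and $v^u$ agree on $H_u\otimes\xi$. Consequently
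$$W=\{\xi\in V:\varphi(S^2(a))\xi=\varphi(a)\xi\ \text{ for all }a\in\Pol(\QG)\}.$$
This is a submodule, since $\varphi(S^2(a))\varphi(b)\xi=\varphi(S^2(ab))\xi=\varphi(a)\varphi(b)\xi$ for $\xi\in W$. So $W=V$, that is, $\varphi\circ S^2=\varphi$.
\end{proof}

\section{Harmonic inner products and the Cartan decomposition}\label{sec-Cartan}

\subsection{Centered modules}
For a Hermitian module we write the polar decomposition of $v^x$ as
$$v^x=U^xe^{\theta^x}=e^{\tilde\theta^x}U^x,\qquad\theta^x=\log|v^x|,\quad\tilde\theta^x=\log|(v^x)^*| .$$
The following terminology is borrowed from the centered operators of Morrel and Muhly \cite{MM}.

\begin{defn}
A Hermitian module is \emph{centered} if, for all $x$ and $y$, the entries of $(v^x)^*v^x$ commute with the entries of $v^y(v^y)^*$. Equivalently, $[\theta^x_{13},\tilde\theta^y_{23}]=0$ for all $x,y$.
\end{defn}

\begin{prop}\label{prop-centered}
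Let $(V,\varphi)$ be centered. For every $z\in\Comp$ the family $v^x_z=U^xe^{z\theta^x}$ defines a module $\varphi_z$. We have $\varphi_1=\varphi$, and $\varphi_{it}$ is a $*$-representation for $t\in\Real$.
\end{prop}

\begin{proof}
We have
$$v^{x\otimes y}=U^x_{13}\,e^{\theta^x_{13}}e^{\tilde\theta^y_{23}}\,U^y_{23}=U^x_{13}U^y_{23}\cdot(U^y_{23})^*e^{\theta^x_{13}+\tilde\theta^y_{23}}U^y_{23}.$$
By uniqueness of the polar decomposition,
\begin{equation}\label{eq-cocycle}
U^{x\otimes y}=U^x_{13}U^y_{23},\qquad\theta^{x\otimes y}=(U^y_{23})^*\theta^x_{13}U^y_{23}+\theta^y_{23},
\end{equation}
and the last two summands commute. Hence the natural family $v_z$ satisfies \eqref{eq-mult}. It is unitary for imaginary $z$.
\end{proof}

\subsection{Harmonic inner products and a maximum principle}\label{subsec-harmonic}
Whenever $\QG$ is a matrix quantum group, we fix a generating representation $u\cong\bar u$ and put $H=H_u$, $n=n_u$. For any Hilbert space $L$ we write
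$$E=\tr\otimes\id:B(H\otimes L)\to B(L).$$

\begin{defn}
A Hermitian module, or its inner product, is \emph{harmonic} if $E(\theta^u)=0$.
\end{defn}

Up to a scalar, this equation can always be solved for a simple module.

\begin{lem}\label{lem-exist}
Every simple module of a matrix quantum group has an inner product for which $E(\theta^u)$ is a scalar.
\end{lem}

\begin{proof}
We may assume that $D=\dim V\ge2$. For an invertible matrix $a$ put $\ell(a)=\|\log|a|\|_2$. Then
\begin{equation}\label{eq-EMI}
\big\|\log|a|+\log|b^*|\big\|_2\le\ell(ab)\le\ell(a)+\ell(b).
\end{equation}
Indeed, $2\ell(ab)$ is the Riemannian distance between the positive matrices $(a^*a)^{-1}$ and $bb^*$. So \eqref{eq-EMI} consists of the exponential metric increasing property and the triangle inequality (\cite[Section 6.1]{Bha}).

Start with any inner product and write $v=v^u$. For a traceless self-adjoint $\eta\in B(V)$ let $v_\eta=e^\eta ve^{-\eta}$, and let $F(\eta)$ be the traceless part of $E(\log|v_\eta|)$. We need a zero of $F$. By Brouwer's theorem it suffices to show that $\tr(F(\eta)\eta)<0$ when $R=\|\eta\|_2$ is large. Applying \eqref{eq-EMI} to both sides of $v_\eta e^\eta=e^\eta v$ we get
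\begin{equation}\label{eq-inward}
\ell(v_\eta)^2+2\tr(F(\eta)\eta)+R^2\le(R+\ell(v))^2 .
\end{equation}

By simplicity and compactness there is $\delta>0$ with $\|pv(1-p)\|\ge\delta$ for all projections $p\neq0,1$ in $B(V)$. Two consecutive eigenvalues of $\eta$ differ by at least $R/D$. Let $p$ be the spectral projection of $\eta$ above this gap. Then
$$\delta\le\|e^{-\eta}p\,v_\eta\,(1-p)e^{\eta}\|\le e^{-R/D}\|v_\eta\| .$$
So $\ell(v_\eta)\ge(nD)^{-1/2}(R/D+\log\delta)$. By \eqref{eq-inward}, $\tr(F(\eta)\eta)$ is negative for large $R$.
\end{proof}

The next lemma is our substitute for convexity. Its case of equality is the source of all the commutation relations below.

\begin{lem}\label{lem-max}
Let $T:L\to L'$ be a contraction between Hilbert spaces with $\E=\ker(1-T^*T)\neq0$. Let $K\in B(H\otimes L)$ and $A\in B(H\otimes L')$ be positive and invertible. Assume that
$$\|ATK^{-1}\|\le1,\qquad E(\log A)=c1,\qquad E(\log K)=\gamma1$$
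for real numbers $c,\gamma$. Then $c\le\gamma$. If $c=\gamma$, then $H\otimes\E$ reduces $K$, the space $H\otimes T\E$ reduces $A$, and $ATK^{-1}=T$ on $H\otimes\E$.
\end{lem}

\begin{proof}
By the three lines theorem, the entire function $\Phi(z)=A^zTK^{-z}$ is contractive on the strip $0\le\operatorname{Re}z\le1$. Fix a unit vector $\xi\in\E$ and an orthonormal basis $(h_i)$ of $H$, and put
$$\phi(z)=\frac1n\sum_i\la\Phi(z)(h_i\otimes\xi),h_i\otimes T\xi\ra .$$
Then $|\phi|\le1$ on the strip and $\phi(0)=1$. Since $T^*T\xi=\xi$ we have $\phi'(0)=c-\gamma$. Hence $c\le\gamma$.

Suppose that $c=\gamma$. If $\phi$ were not constant, then $\phi(z)=1+\alpha z^m+O(z^{m+1})$ with $\alpha\neq0$ and $m\ge2$. There is a ray in the closed right half-plane on which $\alpha z^m>0$, which contradicts $|\phi|\le1$. So $\phi=1$, and on the strip each of the $n$ inner products equals $1$. By the case of equality in the Cauchy-Schwarz inequality,
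$$\Phi(z)\zeta=T\zeta,\qquad\Phi(z)^*T\zeta=\zeta\qquad(\zeta\in H\otimes\E).$$
These identities extend analytically to all $z$. The first one at $z=1$ is the last assertion of the lemma. The first one at $z=-1$ and the second one at $z=1$ give $TK\zeta=AT\zeta$ and $T^*AT\zeta=K\zeta$. Thus $T^*TK\zeta=K\zeta$, so $K\zeta\in H\otimes\E$ and $AT\zeta\in H\otimes T\E$.
\end{proof}

\subsection{A Furstenberg type theorem}
We come to the central technical statement. It does not require coamenability.

\begin{thm}\label{thm-tech}
Let $\QG$ be a matrix quantum group of Kac type. Let $V$ be a simple Hermitian module with $E(\theta^u)=c1$, and put $f(s)=\log\|v^s\|$.
\begin{enumerate}
\item The function $f$ is Lipschitz and $Pf-f\ge c$.
\item If $V$ is not centered, then there are $m\ge1$ and $\delta>0$ such that $P^mf-f\ge mc+\delta$ everywhere.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $r\subseteq u\otimes s$, then $\|v^r\|\le\|v^u\|\|v^s\|$ and also $s\subseteq u\otimes r$. So $f$ is Lipschitz. Put
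$$t^x=e^{-f^x}v^x,\qquad k^{y,x}=\exp(f^{y\otimes x}-1\otimes f^x)\in\End(y\otimes x).$$
The $t^x$ form a natural family of operators of norm one. For fixed $y$, the positive operators $k^{y,x}$ and their inverses are bounded uniformly in $x$. Since $f^{y\otimes x}$ is central in $\End(y\otimes x)$, \eqref{eq-mult} and \eqref{eq-P} give
\begin{equation}\label{eq-tk}
v^y_{13}t^x_{23}=k^{y,x}t^{y\otimes x}=t^{y\otimes x}k^{y,x},\qquad E(\log k^{u,x})=(Pf-f)^x .
\end{equation}
Now apply Lemma \ref{lem-max} with $T=t^s$, $A=|v^u|_{13}$ and $K=k^{u,s}\otimes1$. We obtain $(Pf-f)(s)\ge c$.

\medskip
(2) Assume that there are no such $m$ and $\delta$. We show in four steps that $V$ is centered.

\emph{Step 1: passing to a limit in which equality holds.} Put $\varepsilon=Pf-f-c\ge0$. For each $m$ there is $s_m\in\Irr(\QG)$ with
$$\sum_{j<m}P^j\varepsilon(s_m)=(P^mf-f)(s_m)-mc\le\frac1m .$$
If $j<m$ and $r\subseteq u^{\otimes j}\otimes s_m$, it follows that $\varepsilon(r)\le n^{2j}/m$. As $u$ is generating, $\|\varepsilon^{x\otimes s_m}\|\to0$ for every $x$.

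Let $\mathcal K$ be the Hilbert space ultraproduct of the spaces $H_{s_m}$ along a free ultrafilter. The ultraproduct of the spaces $H_x\otimes H_{s_m}\otimes V$ is then
$$L_x=H_x\otimes\mathcal K\otimes V .$$
The sequence $(t^{x\otimes s_m})_m$ defines a contraction $T_x$ on $L_x$, natural in $x$. The sequence $(k^{y,x\otimes s_m})_m$ defines a positive invertible operator $K_{y,x}$ on $L_{y\otimes x}=H_y\otimes L_x$ which commutes with $B(V)$. We let $v^y$ act on the first and last factors of $L_{y\otimes x}$. Then \eqref{eq-tk} becomes
\begin{equation}\label{eq-TK}
v^y(1\otimes T_x)=K_{y,x}T_{y\otimes x}=T_{y\otimes x}K_{y,x},\qquad E(\log K_{u,x})=c1 .
\end{equation}
The space $\E_x=\ker(1-T_x^*T_x)$ consists of the vectors whose norm is preserved by $T_x$. It is non-zero, because each $t^{x\otimes s_m}$ attains its norm. Let $q_x$ be the projection onto $\E_x$, and let $p_x=T_xq_xT_x^*$ be the projection onto $T_x\E_x$. Both are natural in $x$.

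By \eqref{eq-TK}, the case of equality in Lemma \ref{lem-max} applies to $T=T_x$, $A=|v^u|$ and $K=K_{u,x}$. Since $T_{u\otimes x}=U^uATK^{-1}$, we get
\begin{equation}\label{eq-equality}
[\,|v^u|,1\otimes p_x]=0,\qquad T_{u\otimes x}(1\otimes q_x)=U^u(1\otimes T_xq_x).
\end{equation}

\emph{Step 2: $q_{y\otimes x}=1\otimes q_x$ for all $x,y$.} By \eqref{eq-equality}, $T_{u\otimes x}$ is isometric on $H\otimes\E_x$. So $H\otimes\E_x\subseteq\E_{u\otimes x}$. Iterating, we get $H_y\otimes\E_x\subseteq\E_{y\otimes x}$ for $y=u^{\otimes j}$, and then for all $y$ by naturality.

Conversely, let $\zeta\in\E_{y\otimes x}$ and $h\in H_y$. By the inclusion just proved, $\bar h\otimes\zeta\in\E_{\bar y\otimes y\otimes x}$. Applying the intertwiner $\bar h\otimes h'\mapsto\la h',h\ra$, we see that $(\la\,\cdot\,,h\ra\otimes1)\zeta\in\E_x$. As $h$ is arbitrary, $\zeta\in H_y\otimes\E_x$.

\emph{Step 3: the entries of $(v^y)^*v^y$ commute with every $p_x$.} Step 2 and \eqref{eq-equality} give $p_{u\otimes x}=U^u(1\otimes p_x)(U^u)^*$, and hence $v^u(1\otimes p_x)=p_{u\otimes x}v^u$. By iteration and naturality,
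\begin{equation}\label{eq-p}
v^y(1\otimes p_x)=p_{y\otimes x}\,v^y\qquad\text{for all }x,y .
\end{equation}
This identity and its adjoint show that $(v^y)^*v^y$ commutes with $1\otimes p_x$.

\emph{Step 4: conclusion.} Let $b\in B(V)$ be an entry of $(v^{y'})^*v^{y'}$ for some $y'$. By \eqref{eq-p}, \eqref{eq-TK} and Step 2,
$$v^y(v^y)^*p_{y\otimes x}=v^y(1\otimes T_xq_xT_x^*)(v^y)^*=K_{y,x}\,p_{y\otimes x}\,K_{y,x}.$$
The operator $b$ commutes with $K_{y,x}$ and, by Step 3, with $p_{y\otimes x}$. Therefore $[v^y(v^y)^*,b]\,p_{y\otimes x}=0$.

Let $a\in B(V)$ be an entry of $[v^y(v^y)^*,b]\,v^y$. By \eqref{eq-p} we have $ap_x=0$ for every $x$, and then $av^x(1\otimes p_1)=0$ for every $x$. The entries of the operators $v^x$ span $B(V)$ by Burnside's theorem, so $aB(V)p_1=0$. Since $p_1\neq0$, this forces $a=0$. Thus $v^y(v^y)^*$ commutes with $b$, and $V$ is centered.
\end{proof}

\begin{rem}
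The number $c=(n\dim V)^{-1}\log|\det v^u|$ does not depend on the inner product. Neither does the top Lyapunov exponent $\lambda=\liminf_mm^{-1}P^mf(1)$, where $1$ is the trivial representation. By Lemma \ref{lem-exist} and Theorem \ref{thm-tech}, a simple module either has a centered inner product or satisfies $\lambda>c$. For the dual of a discrete group this is a form of Furstenberg's theorem \cite{Fur} on products of random matrices.
\end{rem}

\subsection{The Cartan decomposition}

\begin{prop}\label{prop-harmonic}
Let $\QG$ be a coamenable matrix quantum group.
\begin{enumerate}
\item A simple Hermitian module for which $E(\theta^u)$ is a scalar is harmonic and centered.
\item The adjoint of a module map between harmonic modules is a module map.
\item A module has a harmonic inner product if and only if it is semisimple. Every harmonic module is centered.
\end{enumerate}
\end{prop}

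\begin{proof}
(1) By Theorem \ref{thm-Kac} we may replace $\QG$ by $\QG_{\rm Kac}$ and $u$ by its restriction. Let $E(\theta^u)=c1$. Theorem \ref{thm-tech}(1) and Lemma \ref{lem-drift} give $c\le0$. The family $((v^x)^*)^{-1}=U^xe^{-\theta^x}$ also defines a module. It is simple, since its submodules are the orthogonal complements of those of $V$. The same argument applied to it gives $-c\le0$. So $c=0$, and $V$ is centered by Theorem \ref{thm-tech}(2) and Lemma \ref{lem-drift}.

(2) Let $T:V\to V'$ be a non-zero module map. We may assume that $\|T\|=1$. Write $v=U|v|$ and $v'=U'|v'|$ for the operators associated with $u$. From $v'T=Tv$ we get $|v'|\,T\,|v|^{-1}=U'^*TU$. So the case of equality in Lemma \ref{lem-max} applies with $A=|v'|$ and $K=|v|$. Putting $\E=\ker(1-T^*T)$, we find that $H\otimes\E$ reduces $|v|$, that $H\otimes T\E$ reduces $|v'|$, and that $TU=U'T$ on $H\otimes\E$.

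In particular $T$ is isometric on $U(H\otimes\E)$. Hence $U(H\otimes\E)=H\otimes\E$, and then $U'(H\otimes T\E)=H\otimes T\E$. So $\E$, $T\E$ and their orthogonal complements are submodules, and they are again harmonic. Thus $T$ is the direct sum of a unitary module map $\E\to T\E$ and a module map of smaller rank. We conclude by induction.

(3) A semisimple module has a harmonic inner product by Lemma \ref{lem-exist} and (1). Conversely, let $V$ be harmonic and let $W$ be a simple submodule. Give $W$ a harmonic inner product of its own and let $T:W\to V$ be the inclusion. By (2), $W^\perp=\ker T^*$ is a submodule. By induction $V$ is an orthogonal sum of simple harmonic modules, and these are centered by (1).
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm-cartan}
Let $\QG$ be a coamenable compact quantum group and let $(V,\varphi)$ be a semisimple module. Then $V$ has a centered inner product. For this inner product, the formula
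$$(\id\otimes\varphi_z)(x)=U^x|v^x|^z,\qquad z\in\Comp,$$
defines an entire family of modules such that $\varphi_1=\varphi$ and $\varphi_{it}$ is a $*$-representation for all real $t$. If $\varphi$ is simple, then so is $\varphi_z$ for all $z$ outside a discrete set.
\end{thm}

\begin{proof}
We may assume that $V$ is simple, and we fix an auxiliary inner product. For $u\cong\bar u$, the coefficients of $u$ generate the Hopf $*$-algebra of a coamenable matrix quantum group $\QG_u$. When $u$ is large enough we have $\varphi(\Pol(\QG_u))=B(V)$. Let $Z_u$ be the set of $g\in GL(V)$ such that $g\varphi(\cdot)g^{-1}$ is centered as a module for $\QG_u$. It is non-empty by Proposition \ref{prop-harmonic}. It is Zariski closed in the real algebraic group $GL(V)$, and $Z_{u\oplus u'}\subseteq Z_u\cap Z_{u'}$. Since the Zariski topology is noetherian, the sets $Z_u$ have a common point. This gives a centered inner product, and Proposition \ref{prop-centered} gives the family $\varphi_z$.

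Finally, choose $a_i\in\Pol(\QG)$ such that the $\varphi(a_i)$ form a basis of $B(V)$. The $\varphi_z(a_i)$ form a basis outside the zeros of a non-zero entire function.
\end{proof}

\begin{cor}
For coamenable $\QG$, the dimensions of the simple modules are exactly the finite dimensions of the irreducible $*$-representations of $\Pol(\QG)$. In particular, if all irreducible finite dimensional $*$-representations are characters, then every module is triangularizable.
\end{cor}

\begin{rem}
For a coamenable matrix quantum group we obtain a classification. Consider the pairs $(\pi,\theta)$, where $\pi$ is a finite dimensional $*$-representation with associated unitaries $U^x$, and $\theta$ is a natural self-adjoint family such that
\begin{itemize}
\item the cocycle identity in \eqref{eq-cocycle} holds, with commuting summands;
\item $E(\theta^u)=0$.
\end{itemize}
By Propositions \ref{prop-centered} and \ref{prop-harmonic}, the families $U^xe^{\theta^x}$ are precisely the harmonic modules. By Proposition \ref{prop-harmonic}(2), the unitary part of an isomorphism of harmonic modules is again an isomorphism. So isomorphism classes of semisimple modules correspond bijectively to unitary equivalence classes of such pairs. This resembles the correspondence between flat bundles and Higgs bundles.
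\end{rem}

\section{Tensor products and complexification}\label{sec-tensor}

The characters of $\Pol(\QG)$ form a group. To obtain a counterpart in higher dimensions we must understand tensor products. For duals of groups the next statement is immediate, because $v^x_{12}$ and $v'^x_{13}$ commute. In general they do not, and the Cartan decomposition has to be used a second time.

\begin{prop}\label{prop-tensor}
Let $\QG$ be a coamenable matrix quantum group. The tensor product of two harmonic modules is harmonic.
\end{prop}

\begin{proof}
Let $V$ and $V'$ be harmonic. They are semisimple and centered, and by Theorem \ref{thm-Kac} we may assume that $\QG$ is of Kac type. We first record two consequences of the unitarity of $\bar u=(u^*_{ij})$.

If $\mathcal U$ is the image of $u$ under a $*$-representation, then $\sum_iu_{ji}^*u_{ki}=\delta_{jk}$ gives
\begin{equation}\label{eq-biunitary}
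E(\mathcal U_{13}^*X_{12}\mathcal U_{13})=E(X)\otimes1\qquad(X\in B(H\otimes V)).
\end{equation}
Next, for any centered module, the equivalence $\bar u\cong u$ gives
$$E\big((v^u_0)^{-1}v^u_z\big)=\frac1n\sum_{i,j}\varphi_0(u^*_{ij})\varphi_z(u_{ij})=E\big(v^u_0(v^u_z)^{-1}\big).$$
Differentiating at $z=0$ we get
\begin{equation}\label{eq-symmetry}
E(\theta^u)=-E(\tilde\theta^u).
\end{equation}

Consider the modules on $V\otimes V'$ defined by $Y^x_z=(v^x_z)_{12}(v'^x_z)_{13}$. At $z=it$, $t\in\Real$, they are unitary, and $\partial_zY^x_z=Y^x_z\,\Theta^x(t)$ with the self-adjoint operators
$$\Theta^x(t)=(v'^x_{it})^*_{13}\,\theta^x_{12}\,(v'^x_{it})_{13}+\theta'^x_{13}.$$
By \eqref{eq-biunitary} we have $E(\Theta^u(t))=0$. Put $\tilde\Theta^x(t)=Y^x_{it}\Theta^x(t)(Y^x_{it})^*$.

\emph{Step 1: the commutant is generically constant.} Write $Y=Y^u_{it}$, and let $M(t)$ be the $*$-algebra of those $T\in B(V\otimes V')$ which commute with $Y$. Since $E$ is an orthogonal projection for $\|\cdot\|_2$ and $\|Y^*TY\|_2=\|T\|_2$, we have
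\begin{equation}\label{eq-fixed}
E(Y^*TY)=T\iff T\in M(t).
\end{equation}
By analyticity, $\dim M(t)$ is minimal outside a discrete subset of $\Real$. Fix $t_0$ outside this subset. Near $t_0$ the spaces $M(t)$ form a smooth vector bundle. If $T(t)$ is a smooth section, then differentiating $Y^*TY=T$ gives
$$Y^*\dot TY+i[T,\Theta^u(t)]=\dot T .$$
Applying $E$ and using \eqref{eq-fixed}, we get $\dot T(t)\in M(t)$. So a smooth frame satisfies a linear differential equation with scalar coefficients, and $M(t)=M(t_0)$ for $t$ near $t_0$. By analyticity $M(t_0)$ commutes with $Y^u_z$ for all $z$, and hence with all $Y^x_z$.

\emph{Step 2: the entries of $\Theta^x(0)$ commute with those of $\tilde\Theta^y(0)$.} Let $W$ be the range of a minimal projection of $M(t_0)$, and restrict all operators to $W$. The module $Y_z$ on $W$ is simple for $z=it_0$, hence for $z$ near $it_0$. For small real $\varepsilon$ and small traceless self-adjoint $\eta\in B(W)$, consider the simple Hermitian module $e^\eta Y_{it_0+\varepsilon}e^{-\eta}$. We have
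\begin{equation}\label{eq-expansion}
\log\big|e^\eta Y^x_{it_0+\varepsilon}e^{-\eta}\big|=\varepsilon\Theta^x(t_0)+(Y^x_{it_0})^*\eta Y^x_{it_0}-\eta+O(\varepsilon^2+\|\eta\|^2).
\end{equation}
By \eqref{eq-fixed}, the map $\eta\mapsto E((Y^u_{it_0})^*\eta Y^u_{it_0})-\eta$ is invertible on the traceless self-adjoint operators on $W$. Moreover $E(\Theta^u(t_0))=0$. The implicit function theorem therefore provides $\eta(\varepsilon)=O(\varepsilon^2)$ such that, for $x=u$, the image of \eqref{eq-expansion} under $E$ is a scalar.

The resulting module is centered by Proposition \ref{prop-harmonic}(1). Its operators $\theta^x$ and $\tilde\theta^y$ are $\varepsilon\Theta^x(t_0)+O(\varepsilon^2)$ and $\varepsilon\tilde\Theta^y(t_0)+O(\varepsilon^2)$. Dividing their commutator by $\varepsilon^2$ and letting $\varepsilon\to0$, we find that the entries of $\Theta^x(t_0)$ and of $\tilde\Theta^y(t_0)$ commute on $W$. Since $V\otimes V'$ is an orthogonal sum of such spaces $W$, they commute on $V\otimes V'$. Now let $t_0\to0$.

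\emph{Step 3: $V\otimes V'$ is centered.} We have $\Theta(0)=\Theta_1+\Theta_2$ and $\tilde\Theta(0)=\tilde\Theta_1+\tilde\Theta_2$, where
$$\Theta_1=U'^*_{13}\theta_{12}U'_{13},\quad\Theta_2=\theta'_{13},\quad\tilde\Theta_1=\tilde\theta_{12},\quad\tilde\Theta_2=U_{12}\tilde\theta'_{13}U^*_{12}.$$
Since $V$ and $V'$ are centered, the entries of $\Theta^x_i$ commute with those of $\tilde\Theta^y_j$ for $(i,j)=(1,1)$ and $(2,2)$. For $(i,j)=(2,1)$ this is trivial. By Step 2 it then holds for $(i,j)=(1,2)$ as well.

Let $\mathcal R$ be the unital $*$-algebra generated by the entries of all $\Theta^x_1$ and $\Theta^x_2$. The tensor product module is
$$Y_1=Y_0\,e^{\Theta_1}e^{\Theta_2}=e^{\tilde\Theta_1}e^{\tilde\Theta_2}\,Y_0 .$$
So the entries of $(Y^x_1)^*Y^x_1$ lie in $\mathcal R$, and those of $Y^y_1(Y^y_1)^*$ lie in the commutant $\mathcal R'$.

\emph{Step 4: $V\otimes V'$ is harmonic.} By Step 3 and \eqref{eq-symmetry}, the operator $C=E(\log|Y^u_1|)$ lies in $\mathcal R\cap\mathcal R'$. Let $e$ be a central projection of $\mathcal R$. It commutes with $\Theta^u_1$ and $\Theta^u_2$. Computing the determinant of $|Y^u_1|^2=e^{\Theta^u_2}e^{2\Theta^u_1}e^{\Theta^u_2}$ on the range of $1\otimes e$, we get
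$$\Tr(eC)=\Tr\big(e\,E(\Theta^u_1+\Theta^u_2)\big)=0 .$$
Hence $C=0$.
\end{proof}

\begin{thm}\label{thm-complexification}
Let $\QG$ be a coamenable compact quantum group.
\begin{enumerate}
\item Tensor products of semisimple modules are semisimple.
\item Suppose that $\QG$ is a matrix quantum group. Then the harmonic modules, with all module maps as morphisms, form a rigid $C^*$-tensor category. There are a discrete quantum group $\QG^d_\Comp$ and a unital homomorphism $j$ from $\Pol(\QG)$ to the algebra of elements affiliated with $c_0(\QG^d_\Comp)$ such that $j$ intertwines the comultiplications and $\pi\mapsto\pi\circ j$ is a bijection from $\operatorname{sp}c_0(\QG^d_\Comp)$ onto the isomorphism classes of simple modules.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For matrix quantum groups this follows from Propositions \ref{prop-harmonic} and \ref{prop-tensor}. In general, choose $u$ so large that $\Pol(\QG_u)$ and $\Pol(\QG)$ have the same images in $B(V)$, $B(V')$ and $B(V\otimes V')$.

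(2) By the same two propositions, harmonic modules form a $C^*$-tensor category with direct sums and subobjects, whose unit is the counit. If $V$ is simple, then the dual module $V^*$, given by $a\mapsto\varphi(S(a))^t$, is simple. So it has a harmonic inner product. The coevaluation $\Comp\to V\otimes V^*$ and the adjoint of the evaluation $V^*\otimes V\to\Comp$ are module maps which solve the conjugate equations. Thus the category is rigid.

Forgetting the module structure is a unitary fiber functor. Woronowicz's Tannaka-Krein theorem (\cite[Section 2.3]{NT}) yields a compact quantum group, and we let $\QG^d_\Comp$ be its dual. Then
$$c_0(\QG^d_\Comp)=c_0\text{-}\bigoplus_VB(V),$$
where $V$ runs over the classes of simple modules. The algebra $\prod_VB(V)$ of affiliated elements is the algebra of natural endomorphisms $X$ of the fiber functor, with comultiplication $\Delta(X)_{V,V'}=X_{V\otimes V'}$. The map $j(a)=(\varphi_V(a))_V$ has the required properties.
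\end{proof}

\begin{rem}
The elements $j(a)$ play the role of holomorphic functions on $\QG^d_\Comp$. The one dimensional blocks of $c_0(\QG^d_\Comp)$ form the group $\widetilde\QG_\Comp$ of \cite[Section 4]{FL}. The $*$-representations, which are the harmonic modules with $\theta=0$, define a quantum subgroup of $\QG^d_\Comp$. For a compact Lie group this inclusion is $G\subseteq G_\Comp$, with the discrete topologies.
\end{rem}

\section{Beurling-Fourier algebras and their finite dimensional representations}\label{sec-BF}

Let $(V,\varphi)$ be a centered module. Let $\mathcal B\subseteq B(V)$ be the unital $*$-algebra generated by the entries of all $|v^x|$, and let $e_1,\dots,e_k$ be its minimal central projections. We put
$$m_{ij}(x)=\|e_iv^xe_j\|=\max_{s\subseteq x}m_{ij}(s).$$
Norms of products are usually hard to compute. For a centered module they obey an exact rule.

\begin{lem}\label{lem-tropical}
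For all $x,y$ we have
$$m_{il}(x\otimes y)=\max_jm_{ij}(x)\,m_{jl}(y).$$
If $g=\sum_ig_ie_i$ with $g_i>0$, then $\|gv^xg^{-1}\|=\max_{i,j}g_i\,m_{ij}(x)\,g_j^{-1}$.
\end{lem}

\begin{proof}
The algebra $\mathcal B$ is also generated by the entries of all $\theta^x$. So \eqref{eq-cocycle} shows that $(U^x)^*\mathcal BU^x\subseteq B(H_x)\otimes\mathcal B$. It follows that
$$e'_i=(U^x)^*e_iU^x\in B(H_x)\otimes\mathcal B,\qquad e''_j=U^xe_j(U^x)^*\in B(H_x)\otimes\mathcal B' .$$
Since $V$ is centered, $|(v^x)^*|\in B(H_x)\otimes\mathcal B'$. Hence $e'_i$, $e_j$ and $|v^x|$ commute with each other. For $v^x_{ij}=e_iv^xe_j$ we get $v^x_{ij}=U^x|v^x_{ij}|=|(v^x_{ij})^*|U^x$, where
\begin{align*}
|v^x_{ij}|&=e'_ie_j|v^x|\in B(H_x)\otimes\mathcal Be_j,\\
|(v^x_{ij})^*|&=e_ie''_j|(v^x)^*|\in B(H_x)\otimes\mathcal B'e_i .
\end{align*}
The projections $e'_ie_j$ are mutually orthogonal, which gives the second assertion. For the first one we write
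$$v^{x\otimes y}_{il}=U^x_{13}\Big(\sum_j|v^x_{ij}|_{13}\,|(v^y_{jl})^*|_{23}\Big)U^y_{23}.$$
The $j$-th summand is supported on $H_x\otimes H_y\otimes e_jV$. There is a factorization $e_jV=V'_j\otimes V''_j$ with $\mathcal Be_j=B(V'_j)\otimes1$ and $\mathcal B'e_j=1\otimes B(V''_j)$. So this summand is the tensor product of an operator on $H_x\otimes V'_j$ and an operator on $H_y\otimes V''_j$, and its norm is $m_{ij}(x)m_{jl}(y)$.
\end{proof}

If $x$ is a generating representation, we put $\tau(s)=\min\{N\ge0:s\subseteq x^{\otimes N}\}$ and consider the exponential weights $w_\beta(s)=\beta^{\tau(s)}$, $\beta\ge1$. We can now describe $\Irr_{\rm fin}A(\QG,w)$.

\begin{thm}\label{thm-BF}
Let $\QG$ be a coamenable compact quantum group and let $w$ be a weight. Let $(V,\varphi)$ be a simple module, equipped with a centered inner product. The following are equivalent.
\begin{enumerate}
\item $\varphi$ is bounded on $A(\QG,w)$.
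\item $m_{ii}(s)\le w(s)$ for all $i$ and all $s\in\Irr(\QG)$.
\item $\varphi$ is similar to a completely contractive representation of $A(\QG,w)$.
\end{enumerate}
In this case $\varphi_z$ is bounded on $A(\QG,w)$ whenever $0\le\operatorname{Re}z\le1$.

If $x$ is generating and $w=w_\beta$, the three conditions hold if and only if
$$\beta\ge\beta(\varphi):=\max_{1\le l\le k}\ \max_{i_1,\dots,i_l}\big(m_{i_1i_2}(x)\,m_{i_2i_3}(x)\cdots m_{i_li_1}(x)\big)^{1/l}.$$
In particular, for a matrix quantum group the map $\pi\mapsto\pi\circ j$ gives a bijection
$$\operatorname{sp}c_0(\QG^d_\Comp)\cong\bigcup_{\beta\ge1}\Irr_{\rm fin}A(\QG,w_\beta).$$
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). By Lemma \ref{lem-tropical} and \eqref{eq-cb}, for every $N\ge1$,
\begin{equation}\label{eq-power}
m_{ii}(s)^N\le m_{ii}(s^{\otimes N})\le\|\varphi\|_{cb}\max_{r\subseteq s^{\otimes N}}w(r)\le\|\varphi\|_{cb}\,w(s)^N .
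\end{equation}
Take $N$-th roots and let $N\to\infty$.

(2)$\Rightarrow$(3). We use the usual diagonal scaling of max-times matrices. Put $a_{ij}=\sup_sm_{ij}(s)/w(s)$. Since $V$ is simple, $a_{ij}>0$. By Lemma \ref{lem-tropical},
$$m_{ij}(s)m_{jl}(s')\le m_{il}(s\otimes s')\le a_{il}\,w(s)w(s'),$$
so $a_{ij}a_{jl}\le a_{il}$. In particular $a_{ij}a_{ji}\le a_{ii}\le1$, and all $a_{ij}$ are finite. For $g=\sum_ia_{1i}e_i$ we obtain
$$\|gv^sg^{-1}\|\le w(s)\max_{i,j}\frac{a_{1i}a_{ij}}{a_{1j}}\le w(s).$$

The implication (3)$\Rightarrow$(1) is trivial. The assertion about $\varphi_z$ follows from $\|v^s_z\|=\|v^s\|^{\operatorname{Re}z}$ and $w\ge1$.

For $w=w_\beta$, condition (2) is equivalent to $m_{ii}(x^{\otimes N})\le\beta^N$ for all $i$ and $N$. By Lemma \ref{lem-tropical}, $m_{ii}(x^{\otimes N})$ is the largest product of the numbers $m_{jl}(x)$ along a closed path of length $N$ through $i$. Every closed path decomposes into cycles of length at most $k$, so the condition reads $\beta\ge\beta(\varphi)$.

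Finally, $\Pol(\QG)$ is dense in $A(\QG,w_\beta)$. So $\Irr_{\rm fin}A(\QG,w_\beta)$ is the set of classes of simple modules with $\beta(\varphi)\le\beta$, and the last statement follows from Theorem \ref{thm-complexification}.
\end{proof}

\begin{rem}\label{rem-BF}
\begin{enumerate}
\item Suppose that $\max_{r\subseteq s^{\otimes N}}w(r)^{1/N}\to1$ for every $s$, as is the case for the polynomial weights $(1+\tau)^\alpha$. If a simple module is bounded on $A(\QG,w)$, then \eqref{eq-power} gives $m_{ii}\le1$. So it is similar to a completely contractive representation for the weight $1$, and such a representation is a $*$-representation by \cite[Main Result 1]{KY}. Thus these weights do not see the complexification. For $w=1$ and $\QG$ of Kac type this was known, in all dimensions, from \cite[Section 4.1]{BY}.
\item Let $\varphi$ be an arbitrary module, and let $\beta_0$ be the largest value of $\beta(\cdot)$ on its composition factors. Clearly $\varphi$ is unbounded on $A(\QG,w_\beta)$ for $\beta<\beta_0$. For $\beta>\beta_0$ it is similar to a completely contractive representation. Indeed, by Theorem \ref{thm-BF} we can put $v^x$ in block triangular form with diagonal blocks of norm at most $\beta_0$. Rescaling makes the other blocks so small that $\|v^x\|\le\beta$.
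\end{enumerate}
\end{rem}

We close with three examples.

\subsection{The case of group duals}
Let $\QG=\widehat\Gamma$. A Hermitian module is centered if and only if the operators $|\varphi(\gamma)|$, $\gamma\in\Gamma$, commute. Then $\mathcal B$ is commutative, and $\Gamma$ permutes the spaces $e_iV$ by scalar multiples of unitaries. For amenable $\Gamma$, Theorem \ref{thm-cartan} is therefore the result of Furstenberg and Moore quoted in the introduction.

In a centered module every $\varphi(\gamma)$ has a normal power, so it is diagonalizable. Hence the standard representation of $SL_2(\mathbb Z)$ has no centered inner product, and Theorem \ref{thm-cartan} fails without coamenability.

\subsection{The case of $q$-deformations}
Let $G_q$, $0<q<1$, be the $q$-deformation of a simply connected compact semisimple Lie group. Its maximal Kac subgroup is the maximal torus (\cite{Tom}). So Theorem \ref{thm-Kac} recovers, without Lie theory, the known fact that all simple modules are characters (see \cite{Jos}). Here $\QG^d_\Comp$ is the complexified torus, and the finite dimensional modules coming from the Drinfeld double are iterated extensions of its points.

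For $SU_q(2)$, the module $\varphi_s$ of \cite[Section 5]{FL} has as composition factors the characters $a_q\mapsto q^l$, $l=-s,\dots,s$. Remark \ref{rem-BF}(2) gives the threshold $\beta_0=q^{-s}$ found there. Boundedness at $\beta=\beta_0$, which is also proved in \cite{FL}, does not follow from our general results.

\subsection{The case of $SU_{-1}(2)$}
This quantum group is coamenable and of Kac type. Let $u$ be its fundamental representation, and let $\sigma,\sigma'$ be anticommuting self-adjoint unitaries on $V=\Comp^2$. Put $J=\sigma\sigma'$ and $\Lambda=\operatorname{diag}(1,J)$. For $g\in SL_2(\Comp)$, the matrix
$$v^u=\begin{bmatrix}g_{11}\sigma&-g_{12}\sigma'\\ g_{21}\sigma'&g_{22}\sigma\end{bmatrix}=(1\otimes\sigma)\,\Lambda\,(g\otimes1)\,\Lambda^*$$
satisfies the defining relations of $\Pol(SU_{-1}(2))$. It defines a simple module $\varphi$ unless $g$ is diagonal or antidiagonal. We have $|v^u|=\Lambda(|g|\otimes1)\Lambda^*$, so the standard inner product is harmonic. If $g=\kappa|g|$ is the polar decomposition, then $\varphi_z$ is the module attached to $\kappa|g|^z$.

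When $|g|$ is not diagonal, $\mathcal B$ is spanned by $1$ and $J$, and $\sigma$ exchanges its two minimal projections. Then $m_{11}(u)=m_{22}(u)=0$ and $m_{12}(u)=m_{21}(u)=\|g\|$. By Theorem \ref{thm-BF}, $\varphi$ is bounded on $A(SU_{-1}(2),w_\beta)$ exactly when $\|g\|\le\beta$.

\begin{thebibliography}{LST}

\bibitem[Ban]{Ban} T. Banica, \emph{Representations of compact quantum groups and subfactors}, J. Reine Angew. Math. \textbf{509} (1999), 167--198.

\bibitem[Bha]{Bha} R. Bhatia, \emph{Positive definite matrices}, Princeton University Press, 2007.

\bibitem[BY]{BY} M. Brannan and S.-G. Youn, \emph{On the similarity problem for locally compact quantum groups}, J. Funct. Anal. \textbf{276} (2019), 1313--1337.

\bibitem[Cor]{Cor} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem[Don]{Don} S. K. Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. \textbf{55} (1987), 127--131.

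\bibitem[FL]{FL} U. Franz and H. H. Lee, \emph{Beurling-Fourier algebras of compact quantum groups: characters and finite dimensional representations}, arXiv:1807.02753.

\bibitem[Fur]{Fur} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. \textbf{108} (1963), 377--428.

\bibitem[Ize]{Ize} H. Izeki, \emph{Isometric group actions with vanishing rate of escape on CAT(0) spaces}, arXiv:2204.00206.

\bibitem[Jos]{Jos} A. Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem[KY]{KY} F. Khosravi and S.-G. Youn, \emph{Non-unitarizable representations of compact and discrete quantum groups}, arXiv:2608.27737.

\bibitem[LV1]{LV1} H. Lee and C. Voigt, \emph{Beurling-Fourier algebras of $q$-deformations of compact semisimple Lie groups and complexification}, arXiv:2407.02132.

\bibitem[LV2]{LV2} H. Lee and C. Voigt, \emph{On the complexification of $q$-deformations of compact semisimple Lie groups}, arXiv:2610.23236.

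\bibitem[LST]{LST} J. Ludwig, N. Spronk and L. Turowska, \emph{Beurling-Fourier algebras on compact groups: spectral theory}, J. Funct. Anal. \textbf{262} (2012), 463--499.

\bibitem[Moo]{Moo} C. C. Moore, \emph{Amenable subgroups of semisimple groups and proximal flows}, Israel J. Math. \textbf{34} (1979), 121--138.

\bibitem[MM]{MM} B. B. Morrel and P. S. Muhly, \emph{Centered operators}, Studia Math. \textbf{51} (1974), 251--263.

\bibitem[NT]{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem[So\l]{Sol} P. M. So\l tan, \emph{Quantum Bohr compactification}, Illinois J. Math. \textbf{49} (2005), 1245--1270.

\bibitem[Tom]{Tom} R. Tomatsu, \emph{A characterization of right coideals of quotient type and its application to classification of Poisson boundaries}, Comm. Math. Phys. \textbf{275} (2007), 271--296.

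\end{thebibliography}

\end{document}
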